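\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\raSLE}{\mathrm{raSLE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
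\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The phases of quantum Loewner evolution\\ from the chordal quantum zipper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Mithal recently constructed quantum Loewner evolution (QLE) in quantum natural time and showed that it has a dilute, a swallowing and a space-filling phase. We give a simpler proof, which treats the three phases together. We show that the quantum area of the growing hull, as a process in time, has the same law for QLE as for radial SLE.

There are two steps. First, Girsanov's theorem turns the classical chordal quantum zipper into a radial one, so that no radial conformal welding or radial mating of trees is needed. Second, an elementary lemma shows that no area is lost in the limit defining QLE. The radial zipper comes with an explicit density, which also identifies the boundary length process of QLE in the swallowing phase.
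\end{abstract}

\tableofcontents

\section{Introduction}

In the dielectric breakdown model \cite{NPW}, a cluster in a graph grows one site at a time, and the new site is chosen with probability proportional to the $\eta$th power of its harmonic measure. The Eden model and diffusion-limited aggregation are the cases $\eta=0$ and $\eta=1$. In these two cases, if the graph is a suitable random planar map, the part of the map not yet reached keeps a simple law as the cluster grows.

Miller and Sheffield \cite{MS-qle} used a continuum form of this fact to define quantum Loewner evolution QLE$(\gamma^2,\eta)$, a conjectural scaling limit of the model. It is built by running short segments of Schramm--Loewner evolution (SLE) on a $\gamma$-Liouville quantum gravity (LQG) surface, and moving the tip to a fresh random point after each segment. They asked whether QLE, like SLE, has three phases \cite[Section 8.2]{MS-qle}.

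Ang and Mithal \cite{AM} answered this question for the version of QLE in which the segments are measured in quantum natural time, a version first built for $(\gamma^2,\eta)=(8/3,0)$ in \cite{MS-tbm}. The purpose of this paper is to give a simpler proof of their phase theorem. No result of \cite{AM} is used.

\subsection{Construction of quantum natural time QLE}

Throughout, the parameters lie in one of the three ranges below. We set $Q=\frac\gamma2+\frac2\gamma$ and $\alpha=Q-\frac1{\sqrt\kappa}$. The exponent $\theta$ will appear in~\eqref{eq-disint}.
\begin{equation}\label{eq-table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
 & \gamma & \eta & \kappa & \beta & \theta\\ \hline
\text{dilute} & (\sqrt3-1,2) & \frac3{\gamma^2}-\frac12 & \gamma^2 & \gamma-\frac2\gamma & -\frac4{\gamma^2}\\
\text{swallowing} & (2\sqrt3-2,2) & \frac{3\gamma^2}{16}-\frac12 & \frac{16}{\gamma^2} & \frac4\gamma-\frac\gamma2 & \frac4{\gamma^2}-2\\
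\text{space-filling} & (0,\frac43) & \frac{3\gamma^2}{16}-\frac12 & \frac{16}{\gamma^2} & \frac{3\gamma}2 & 0
\end{array}
\end{equation}
The three rows have $\kappa<4$, $\kappa\in(4,8)$ and $\kappa>8$ respectively, and in each of them $|\beta|<2$ and $\beta<Q$.

The environment is a field on the unit disk $\D$ with an $\alpha$-log singularity at $0$ and quantum boundary length $1$. Its law $P_1$, its area measure $\cA_\phi$ and its boundary chaos measure $\cL^\beta_\phi$ are recalled in Section~\ref{sec-prelim}.

\begin{definition}[$\delta$-QLE]\label{def-delta}
Let $\delta\in(0,\infty]$. Sample $\phi^\delta\sim P_1$ and set $D^\delta_0=\D$. At each time $n\delta$, map $D^\delta_{n\delta}$ conformally onto $\D$, fixing $0$, and carry the field along. Choose a boundary point from the normalized measure $\cL^\beta$ of the new field. Run an independent radial $\SLE_\kappa$ from this point towards $0$ for $\delta$ units of quantum natural time, and map it back. Stop at the time $S^\delta$ when $0$ is reached.

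For $s<S^\delta$, let $D^\delta_s$ be the component containing $0$ of the complement of the curves drawn by time $s$, and let $K^\delta_s=\ol\D\setminus D^\delta_s$. Let $K^\delta_{S^\delta}$ be the closure of $\bigcup_{s<S^\delta}K^\delta_s$.
\end{definition}

For $\delta=\infty$ this is a single radial $\SLE_\kappa$. Let $f^\delta_s:\D\to D^\delta_s$ be the conformal map with $f^\delta_s(0)=0$ and $(f^\delta_s)'(0)>0$, and put $f^\delta_s\equiv0$ for $s\ge S^\delta$.

\begin{definition}[QLE]\label{def-qle}
Let $(\phi,S,(f_q)_q,H)$ be a limit in law of $(\phi^\delta,S^\delta,(f^\delta_q)_q,K^\delta_{S^\delta})$ along a sequence $\delta_k\to0$. Here $q$ ranges over the nonnegative rationals, fields converge in $H^{-1}_{\mathrm{loc}}(\D)$, maps converge locally uniformly, and sets converge in Hausdorff distance. For $s<S$ put
\[
K_s=\ol\D\setminus\bigcup_{q>s}f_q(\D).
\]
Put $K_S=H$ in the dilute range, and $K_S=\ol{\bigcup_{s<S}K_s}$ otherwise. We call $(\phi,(K_s)_{s\in[0,S]})$ a QLE$(\gamma^2,\eta)$ process.
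\end{definition}

In \cite{AM} the hulls are encoded by a Loewner driving measure and a right-continuous time change, which converges at rational times. Convergence of these data gives convergence of the maps $f^\delta_q$ \cite[Proposition 6.1]{MS-qle}. Passing to a further subsequence does not alter the law of a limit, so every process constructed in \cite{AM} is covered by Definition~\ref{def-qle}.

\subsection{Phases}

The following statement contains \cite[Theorems 1.2 and 1.3]{AM}.

\begin{theorem}\label{thm-phase}
Limits as in Definition~\ref{def-qle} exist. For each of them, almost surely $S<\infty$, the sets $(K_s)_{s\in[0,S]}$ increase, $\D\setminus K_s$ is a simply connected domain containing $0$ for $s<S$, and the following hold.
\begin{itemize}
\item In the dilute range, $\cA_\phi(K_S)=0$.
\item In the swallowing range, $K_S=\ol\D$, and $s\mapsto\cA_\phi(K_s)$ is strictly increasing, has zero derivative almost everywhere, and is continuous at $S$.
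\item In the space-filling range, $K_S=\ol\D$, $S=\cA_\phi(\D)$, and $\cA_\phi(K_s)=s$ for every $s\in[0,S]$.
\end{itemize}
\end{theorem}

We deduce it from one statement that does not distinguish between the ranges.

\begin{theorem}\label{thm-area}
For every QLE$(\gamma^2,\eta)$ process, $\big(S,\cA_\phi(\D),(\cA_\phi(K_s))_{s<S}\big)$ has the same law as the corresponding triple for radial $\SLE_\kappa$, that is, for $\delta=\infty$.
\end{theorem}

The proof also yields the stationarity of the unexplored surface \cite[Theorem 1.4]{AM}, and the law of its boundary length process, which in the swallowing range is \cite[Question 7.8]{AM}; see Corollary~\ref{cor-stationary}. We do not reprove \cite[Theorems 1.5 and 1.6]{AM}, which identify the complementary regions as quantum disks. They are not needed for the phases.

\subsection{Quantum zippers and the passage to the limit}

The first step is a radial quantum zipper (Proposition~\ref{prop-zipper}). In each row of~\eqref{eq-table}, $\beta$ is the singularity of the quantum wedge that is stationary when cut along chordal $\SLE_\kappa$ \cite{She,DMS}. We weight this chordal statement so as to create an $\alpha$-singularity in the bulk and remove the singularity at infinity. The weight changes the law of the curve by a power of a conformal derivative. For $\alpha=Q-1/\sqrt\kappa$, this is the power that turns chordal SLE into radial SLE.

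The zipper implies that the area process of $\delta$-QLE has a law that does not depend on $\delta$. The second step is to show that areas converge as $\delta\to0$. They could fail to converge only if some mass of the unexplored domain, viewed in $\D$, drifted to the unit circle. This cannot happen, because the law of the mass near the circle does not depend on $\delta$ either (Lemma~\ref{lem-mass}).

\subsection{Comparison with earlier work}

As far as we know, \cite{AM} contains the only previous proof. It obtains a radial zipper separately in each range. For $\kappa>8$ it uses the radial mating of trees of Ang and Yu \cite{AY-rev}. For $\kappa<4$ and $\kappa\in(4,8)$ it uses their two radial conformal welding theorems \cite{AY-rad}, the second of which concerns forested surfaces. It then proves convergence of the fields and gives a separate limiting argument for each phase. Two of these arguments first identify the complementary regions as quantum disks, and one must also locate the time at which each disk is swallowed. Our proof of Theorem~\ref{thm-phase} needs none of these steps. Its only deep input is the chordal zipper, on which the theorems of Ang and Yu also rest.

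Several of our ingredients are borrowed. Changing an insertion by Girsanov's theorem, at the cost of a conformal derivative, is a technique of \cite{AHS,ARS}. Passing from a wedge to a Liouville field by a random dilation was used in \cite[Section 5]{Ang}. Lemma~\ref{lem-short} was known for $\kappa>8$ \cite[Corollary 3.13]{AY-rev}, and formulas of the shape~\eqref{eq-zipper} were known for $\kappa=6$ \cite{MS-sphere,GM}. The reshuffling induction of Section~\ref{sec-delta} follows \cite{MS-qle,AM}. From \cite{AM} we also take three devices: cutting the curve into pieces too short to wrap around, reaching exceptional times by right-continuity, and viewing the final dilute hull from an area-typical point.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec-prelim} states the results that we quote. Section~\ref{sec-zipper} proves the radial zipper, and Section~\ref{sec-delta} applies it to $\delta$-QLE. Theorem~\ref{thm-area} is proved in Section~\ref{sec-limit} and Theorem~\ref{thm-phase} in Section~\ref{sec-phases}.

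\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

We use probabilistic language for $\sigma$-finite measures. For a measure $M$, we write $M[F;E]$ for the integral of $F$ over $E$, and $M^\#$ for $M$ divided by its total mass $|M|$. The pairing of a field with a test measure is $(\phi,\rho)$. The upper half-plane is $\bbH$.

\subsection{Liouville quantum gravity and the Liouville field}

A conformal map $g$ acts on fields by $g\bullet\phi=\phi\circ g^{-1}+Q\log|(g^{-1})'|$. With $\phi_\eps$ denoting circle or semicircle averages, let
\[
\cA_\phi=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma\phi_\eps(z)}\,d^2z,\qquad
\cL^\beta_\phi=\lim_{\eps\to0}\eps^{\beta^2/4}e^{\beta\phi_\eps(x)/2}\,|dx|.
\]
Quantum area $\cA_\phi$ and quantum length $\cL^\gamma_\phi$ are preserved by the action of conformal maps \cite{DS}. For area, this holds for all conformal maps simultaneously \cite{ShW}.

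Let $h$ be the free boundary Gaussian free field (GFF). On $\D$ we normalize it to have mean zero on the circle, so its covariance is $-\log|u-v|-\log|1-u\bar v|$. On $\bbH$, its covariance modulo additive constants is
\[
G(u,v)=-\log|u-v|-\log|u-\bar v|.
\]
For $D\in\{\D,\bbH\}$ and a function $v$, let $\sG_D[v]$ be the law of $h+c+v$, where $c$ is sampled independently from Lebesgue measure. It does not depend on the normalization of $h$, it is unchanged if a constant is added to $v$, and $\sG_D[0]$ is conformally invariant.

Put $m=\alpha+\frac\beta2-Q$. The \emph{Liouville field} measure $\LF$ is $\sG_\D[-\alpha\log|\cdot|-\beta\log|\cdot-1|]$ weighted by $e^{mc}$. Since $\alpha,\beta<Q$, its area measure is finite, has no atoms, and charges every nonempty open set \cite{DS,HRV}. We regard it as a measure on $\ol\D$. Changing variables from $c$ to the quantum boundary length $\ell$ gives
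\begin{equation}\label{eq-disint}
\LF=\int_0^\infty\LF_\ell\,d\ell,\qquad |\LF_\ell|=|\LF_1|\,\ell^\theta,\qquad \theta=\frac{2m}\gamma-1,
\end{equation}
where $\LF_\ell^\#$ is the law of $\psi+\frac2\gamma\log\ell$ for $\psi\sim\LF_1^\#$. The mass $|\LF_1|$ is a multiple of a boundary length moment of order $-2m/\gamma$. It is finite because this order is less than $\min(\frac4{\gamma^2},\frac2\gamma(Q-\beta))$ \cite{HRV}.

Let $\wt\LF$ be defined like $\LF$ with $\beta$ replaced by $0$. Let $P_\ell$ be $\wt\LF_\ell$ weighted by $\cL^\beta_\phi(\partial\D)$ and normalized.

\begin{lemma}\label{lem-resample}
A uniform rotation of a sample from $\LF^\#_\ell$ has law $P_\ell$. If $\phi$ has law $P_\ell$ or $\LF_\ell^\#$, and we sample $u\sim(\cL^\beta_\phi)^\#$ and rotate $u$ to $1$, then the resulting field has law $\LF^\#_\ell$.
\end{lemma}

\begin{proof}
By the rooted measure formula for multiplicative chaos (\cite[Section 3.3]{DS}, \cite[Lemma 2.31]{AHS}), under $\cL^\beta_\phi(du)\,\wt\LF(d\phi)$ the point $u$ is uniform, and the field rotated by $u\mapsto1$ is an independent sample from $\LF$. Disintegrating over the boundary length, and scaling to reach every $\ell$, gives both claims about $P_\ell$. The claim for $\phi\sim\LF_\ell^\#$ follows, because the law of the output is unaffected by rotating the input.
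\end{proof}

\subsection{SLE and its quantum natural time}\label{subsec-sle}

Let $\SLE$ be the law of chordal $\SLE_\kappa$ in $\bbH$ from $0$ to $\infty$, and $\raSLE$ the law of radial $\SLE_\kappa$ in $\D$ from $1$ to $0$. We denote curves by $\zeta$. We use the following standard facts about the radial curve \cite{RS,Law,IG4}.
\begin{itemize}
\item It is continuous and tends to $0$. For $\kappa<4$ it is simple and meets $\partial\D$ only at $1$.
\item For $\kappa<8$ it almost surely misses each fixed point of $\D\setminus\{0\}$. By Fubini's theorem, it has zero area for an independent field.
\item For $\kappa>4$ the hull gains an open set in every time interval, and eventually contains each point other than $0$. For $\kappa>8$ the curve fills its hull.
\end{itemize}

The \emph{quantum natural time} of a segment of $\zeta$, for an independent field, is defined as follows \cite{She,DMS}. For $\kappa<4$ it is the quantum length of either side. For $\kappa\in(4,8)$ it is a fixed multiple of $\lim_{\eps\to0}\eps^{\kappa/4}N_\eps$, where $N_\eps$ counts the regions swallowed by the segment with boundary length in $[\eps,2\eps]$. For $\kappa>8$ it is the quantum area. These definitions apply to our fields by local absolute continuity.

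Quantum natural time is additive, is preserved by conformal maps, and is a continuous strictly increasing function of capacity time. It is also \emph{local}: up to a given capacity time, it is determined by the curve up to that time and the field in any neighborhood of the hull. The same is true of the area and boundary lengths of the hull. We always take c\`adl\`ag versions of boundary length processes.

\subsection{The chordal quantum zipper}

Let $\zeta\sim\SLE$ be parametrized by quantum natural time for an independent field on $\bbH$. Let $X_s$ be the quantum length of the left side of the hull at time $s$, minus that of the part of $(-\infty,0]$ covered by the hull. Define $Y_s$ in the same way on the right. Let $\sA_s$ be the area of the hull, and put $Z=(X,Y,\sA)$.

\begin{proposition}[\cite{She,DMS}]\label{prop-chordal}
Suppose that the field is that of a $\beta$-quantum wedge. For each $s>0$, the complement of the hull, marked by $\zeta(s)$ and $\infty$, is a $\beta$-quantum wedge independent of $Z|_{[0,s]}$. The covered parts of the two half-lines have lengths $-\inf_{[0,s]}X$ and $-\inf_{[0,s]}Y$. The process $(X_s,Y_s)$ equals $(s,s)$ if $\kappa<4$, is a pair of independent $\frac\kappa4$-stable processes with only downward jumps if $\kappa\in(4,8)$, and is a correlated Brownian motion if $\kappa>8$.
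\end{proposition}

For $\kappa<4$ this is \cite[Theorem 1.8]{She}. For $\kappa\in(4,8)$ see \cite[Theorems 1.16 and 1.18, Corollary 1.19]{DMS}, and for $\kappa>8$ see \cite[Theorems 1.9 and 1.11]{DMS}. In the last two cases, the independence is read off from those theorems as follows. The decorated wedge is a function of $(X,Y)$ and of the Poissonian collection of swallowed surfaces, if there are any. The unexplored wedge is the same function of these data after time $s$.

We write $\P$ for the law of $Z$ in Proposition~\ref{prop-chordal}. Under $\P$, the process $Z$ has stationary independent increments.

We need two further facts about the wedge. Its law is unchanged by adding a constant to the field \cite{She,DMS}. If it is embedded in $(\bbH,0,\infty)$ and dilated by an independent factor $\lambda\sim d\lambda/\lambda$, then the law of the field is a constant multiple of
\[
\sM:=\sG_\bbH[-\beta\log|\cdot|]
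\]
\cite[Proposition 5.1]{Ang}. Fix $s$, and let $\sg$ be the conformal map from the complement of the hull onto $\bbH$ with $\sg(\zeta(s))=0$ and $\sg(u)/u\to1$ at $\infty$.

\begin{lemma}\label{lem-chordal}
Under $\sM\times\SLE$, the pair $(Z|_{[0,s]},\sg\bullet\phi)$ has law $\P\times\sM$.
\end{lemma}

\begin{proof}
Since SLE is scale invariant, we can realize $(\phi,\zeta)$ as the dilation by $\lambda$ of a wedge with an independent curve. Then $Z$ does not depend on $\lambda$, and $\sg\bullet\phi$ is the dilation by $\lambda$ of an embedding of the unexplored wedge. That embedding differs from a canonical one by a dilation not involving $\lambda$, which is absorbed by the invariance of $d\lambda/\lambda$. Now apply Proposition~\ref{prop-chordal}.
\end{proof}

\section{The radial quantum zipper}\label{sec-zipper}

Let $\zeta\sim\raSLE$ be parametrized by quantum natural time for an independent field $\phi$, and let $S$ be its duration. For $s<S$, let $g_s$ map the unexplored domain conformally onto $\D$ with $g_s(0)=0$ and $g_s(\zeta(s))=1$. Let $\wh\phi_s=g_s\bullet\phi$, let $L_s$ be the boundary length of $\wh\phi_s$, and let $A_s$ be the area of the hull.

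\begin{proposition}\label{prop-zipper}
Let $\ell,s>0$ and $(\phi,\zeta)\sim\LF_\ell^\#\times\raSLE$. Let $(X,Y,\sA)\sim\P$ and $\psi\sim\LF_1^\#$ be independent, and put $\Lambda=\ell+X+Y$. For every measurable $F\ge0$,
\begin{equation}\label{eq-zipper}
\E\Big[F\big((L,A)|_{[0,s]},\wh\phi_s\big);\,s<S\Big]
=\E\Big[\Big(\frac{\Lambda_s}\ell\Big)^{\theta}F\big((\Lambda,\sA)|_{[0,s]},\psi+\tfrac2\gamma\log\Lambda_s\big);\,\inf_{[0,s]}\Lambda>0\Big].
\end{equation}
In particular, given $s<S$ and $(L,A)|_{[0,s]}$, the field $\wh\phi_s$ has law $\LF^\#_{L_s}$. Moreover $S<\infty$ almost surely.
\end{proposition}

In Section~\ref{subsec-insertion} we compare $\sM$ with $\LF$. In Section~\ref{subsec-short} we treat curves that have not yet wrapped around, and in Section~\ref{subsec-concat} we concatenate such curves.

\subsection{Changing the insertions}\label{subsec-insertion}

Put $b=Q-\frac\beta2$, so that $m=\alpha-b$. In each row of~\eqref{eq-table},
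\begin{equation}\label{eq-weights}
\Delta_\alpha:=\frac\alpha2\Big(Q-\frac\alpha2\Big)=\frac{(\kappa+2)(\kappa+6)}{16\kappa},\qquad
\Delta_\beta:=\frac{\beta b}2=\frac32-\frac3\kappa .
\end{equation}
For $z\in\bbH$ with $y=\operatorname{Im}z$, let $\pi_z(u)=\frac{\bar z}z\cdot\frac{u-z}{u-\bar z}$, which maps $(\bbH,z,0)$ to $(\D,0,1)$. Let $\LF^z$ be the law of $\pi_z^{-1}\bullet\psi$ for $\psi\sim\LF$, and put
\[
k(z)=(2y)^{\Delta_\beta-2\Delta_\alpha}\,|z|^{-2\Delta_\beta}.
\]

A \emph{cap at $z$} is a set $U=B\cup C$ of the following form. The set $B\Subset\bbH$ is a Jordan domain containing $z$. The set $C$ is the part of $\ol\bbH$ outside a Jordan curve that is symmetric about $\R$ and surrounds $0$ and $\ol B$. Both boundaries are piecewise smooth.

Let $\sigma$ be harmonic measure on $\partial B$ from $z$, and let $r$ be the conformal radius of $B$ at $z$. Let $\sigma_\infty$ be harmonic measure on the outer curve from $\infty$, folded onto $\ol\bbH$, and let $R$ be the logarithmic capacity of that curve. Define
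\[
W_U(\phi)=r^{\alpha^2/2}\,R^{-b(b+\beta)}\exp\big(\alpha(\phi,\sigma)-b(\phi,\sigma_\infty)\big).
\]

\begin{lemma}\label{lem-insertion}
Let $U$ be a cap at $z$. The field off $U$ has the same law under $W_U\,\sM$ as under $k(z)\,\LF^z$. This remains true, jointly with $U$, if $U$ is random, lies in a deterministic cap $\wh U$, and is determined by the field off $\wh U$.
\end{lemma}

\begin{proof}
First let $U$ be deterministic. The exponent in $W_U$ is $(\phi,\rho)+m(\phi,\sigma)$, where $\rho=b(\sigma-\sigma_\infty)$ has total mass zero. By Girsanov's theorem, weighting $\sG_\bbH[v]$ by $e^{(\phi,\rho)}$ gives $e^{(v,\rho)+\frac12(G\rho,\rho)}\,\sG_\bbH[v+G\rho]$. By the mean value property, $G\sigma=G(\cdot,z)$ and $G\sigma_\infty=-2\log R$ off $U$, and
\[
(G\sigma,\sigma)=-\log(2yr),\qquad(\log|\cdot|,\sigma)=\log|z|,\qquad(\log|\cdot|,\sigma_\infty)=\log R.
\]
So off $U$, which includes $\partial B$, the measure $e^{(\phi,\rho)}\,\sM$ agrees with
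\[
|z|^{-\beta b}\,R^{b(b+\beta)}\,(2yr)^{-b^2/2}\;\sG_\bbH\big[-\beta\log|\cdot|+b\,G(\cdot,z)\big].
\]

Now pass to $\psi=\pi_z\bullet\phi$. The functions $|\pi_z(u)-1|$ and $|\pi_z'(u)|$ are constant multiples of $|u|/|u-\bar z|$ and $|u-\bar z|^{-2}$. Hence the last measure $\sG_\bbH[\cdots]$ becomes $\sG_\D[-b\log|\cdot|-\beta\log|\cdot-1|]$. Let $\wt\sigma$ be the image of $\sigma$, and let $\wt r=r/(2y)$ be the conformal radius of $\pi_z(B)$ at $0$. Then
\[
(\phi,\sigma)=(\psi,\wt\sigma)-Q\log(2y)=(h,\wt\sigma)+c-b\log\wt r-Q\log(2y).
\]
Here $(h,\wt\sigma)$ has variance $-\log\wt r$, and its covariance with $h$ off $\pi_z(B)$ is $-\log|\cdot|$. Weighting further by $e^{m(\phi,\sigma)}$ therefore gives $(2y)^{-mQ}\,\wt r^{\,-mb-m^2/2}\,\LF$ off $\pi_z(U)$. Since $mb+m^2/2=(\alpha^2-b^2)/2$, the powers of $r$ and $R$ cancel against those in $W_U$. The remaining factor is $|z|^{-\beta b}(2y)^{\alpha^2/2-b^2-mQ}=k(z)$.

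Next let $U$ be random, and condition on the field off $\wh U$, so that $U$ is known. Under $\sM$, the field in $\wh U$ is $\mathfrak h-\beta\log|\cdot|+h^0$. Here $\mathfrak h$ is harmonic, also at $\infty$ after reflection, and $h^0$ is a GFF that is zero on $\partial\wh U\cap\bbH$ and free on $\R$. Let $G^0$ be its covariance, and let $\wh r,\wh R$ be the radii of $\wh U$. The averages $(h^0,\sigma)$ and $(h^0,\sigma_\infty)$ are independent, with variances $\log(\wh r/r)$ and $2\log(R/\wh R)$. So the conditional mean of $W_U$ is
\[
\wh r^{\,\alpha^2/2}\,\wh R^{-b^2}\,|z|^{-\alpha\beta}\,e^{\alpha\mathfrak h(z)-b\mathfrak h(\infty)},
\]
and weighting by $W_U$ shifts $h^0$, off $U$, by $\alpha G^0(\cdot,z)-bG^0(\cdot,\infty)$. Neither expression depends on $U$. Hence a single measure agrees with $W_U\,\sM$ off $U$ for all admissible $U$. Deterministic caps shrinking to $\{z,\infty\}$ identify it as $k(z)\,\LF^z$.
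\end{proof}

\subsection{Before the curve wraps around}\label{subsec-short}

Fix $s$ and write $Z$ for $Z|_{[0,s]}$. For the radial curve, let $J_0$ be the open arc of points of $\partial\D$ that have been neither hit nor separated from $0$ by time $s$. Let $E=\{s<S,\ J_0\ne\emptyset\}$. On $E$ the hull has a left and a right side, so $Z$ is defined as in the chordal case. The two sides have lengths $X_s-\inf X$ and $Y_s-\inf Y$.

Given a path $Z$ and a field $\psi$ on $\D$, remove from $\partial\D$ the two closed arcs with these $\psi$-lengths to the left and right of $1$. Call the remainder $J(Z,\psi)$. On $E$ we have $g_s(J_0)=J(Z,\wh\phi_s)$.

\begin{lemma}\label{lem-short}
For every measurable $\Phi\ge0$,
\[
(\LF\times\raSLE)\big[\Phi(Z,\wh\phi_s);\,E\big]=(\P\times\LF)\big[\Phi(Z,\psi);\,J(Z,\psi)\ne\emptyset\big].
\]
\end{lemma}

\begin{proof}
For a field $\psi$ on $\bbH$, let $I(Z,\psi)$ be the closed interval that extends to the left and right of $0$ by the same two lengths. It is unbounded if $\psi$ does not have enough length. For the chordal curve, $I(Z,\sg\bullet\phi)$ is the image under $\sg$ of the two sides of the hull.

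\step{Step 1: Changing the field.}
We claim that for every $F(Z,\psi,w)\ge0$ that vanishes when $I(Z,\psi)$ is unbounded,
\begin{equation}\label{eq-weighted}
\begin{split}
\int_\bbH k(z)\,(\LF^z\times\SLE)\Big[|\sg'(z)|^{2-2\Delta_\alpha}&F\big(Z,\sg\bullet\phi,\sg(z)\big)\Big]\,d^2z\\
&=\int_\bbH k(w)\,(\P\times\LF^w)\big[F(Z,\psi,w)\big]\,d^2w.
\end{split}
\end{equation}
On the left, the integrand is taken to be zero unless time $s$ is reached with $z$ outside the hull.

Let $U_w=\{|u-w|<\eps\}\cup\{u\in\ol\bbH:|u|>1/\eps\}$. By a monotone class argument, we may assume that for some $\eps$ the function $F$ depends on $\psi$ only off $U_w$, and vanishes unless $U_w$ is a cap whose closure misses $I(Z,\psi)$. By Lemma~\ref{lem-insertion} and then Lemma~\ref{lem-chordal}, the right side of~\eqref{eq-weighted} equals
\[
(\sM\times\SLE)\Big[\int_\bbH F(Z,\sg\bullet\phi,w)\,W_{U_w}(\sg\bullet\phi)\,d^2w\Big].
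\]
Substitute $w=\sg(z)$, with Jacobian $|\sg'(z)|^2$. Where $F\ne0$, the map $\sg^{-1}$ extends by reflection across $\R\setminus I$, so $U=\sg^{-1}(U_w)$ is a cap at $z$ at positive distance from the hull. The map $\sg$ multiplies $r$ by $|\sg'(z)|$ and preserves $R$. The harmonic function $\log|(\sg^{-1})'|$ has averages $-\log|\sg'(z)|$ and $0$ on the two circles bounding $U_w$. Therefore
\[
W_{U_w}(\sg\bullet\phi)=|\sg'(z)|^{\alpha^2/2-\alpha Q}\,W_U(\phi)=|\sg'(z)|^{-2\Delta_\alpha}\,W_U(\phi).
\]

Now fix $z$ and the curve, parametrized by capacity. List the caps at $z$ bounded by polygons with rational vertices. Split the integral according to the first such cap $\wh U$ that contains $U$ and whose closure misses the hull. By locality, this event is determined by the field off $\wh U$, and on it so are $Z$, $\sg$ and $U$. Also, $F$ depends only on the field off $U$. So Lemma~\ref{lem-insertion} lets us replace $W_U\,\sM$ by $k(z)\,\LF^z$, which proves~\eqref{eq-weighted}.

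\step{Step 2: Changing the curve.}
Put $n(z)=y^{(\kappa-6)^2/(8\kappa)}|z|^{(\kappa-6)/\kappa}$. By \cite[Theorems 3 and 6]{SchW}, at a stopping time and on the event that $z$ has not been separated from $\infty$, radial $\SLE_\kappa$ aimed at $z$ is chordal $\SLE_\kappa$ weighted by
\[
|\sg'(z)|^{(\kappa-2)(6-\kappa)/(8\kappa)}\;\frac{n(\sg(z))}{n(z)}.
\]
Given the field, quantum natural time $s$ is a stopping time for the curve. By~\eqref{eq-weights}, the exponent above equals $2-2\Delta_\alpha$. So if we replace $F$ by $n(w)F$ in~\eqref{eq-weighted}, the curve on the left becomes radial, the derivative disappears, and $k$ becomes $kn$ on both sides.

By~\eqref{eq-weights} again, $k(z)n(z)$ is a constant multiple of $y^{-1}|z|^{-2}$. We use $y$ and $x=\pi_z(\infty)=\bar z/z\in\partial\D$ as coordinates for $z$. Since $d^2z=|z|^2\,d(\arg z)\,dy/y$, we get
\[
k(z)n(z)\,d^2z=\mathrm{const}\cdot|dx|\,\frac{dy}{y^2}.
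\]

\step{Step 3: Integrating out the chordal target.}
Map both sides to $\D$, by $\pi_z$ and $\pi_w$ respectively. On the left, $z$ has not been separated from $\infty$ exactly when $x\in J_0$. With $w=\sg(z)$ we have $\pi_w\circ\sg=g_s\circ\pi_z$. Expanding this at $\infty$, where $\pi_z(u)=x(1-2iy/u+O(u^{-2}))$, gives $\operatorname{Im}w=|g_s'(x)|\,y$. On the right, $I$ is bounded exactly when $\pi_w(\infty)\in J$. When $I$ is bounded, take
\[
F(Z,\psi,w)=\mathbf 1_{\{\operatorname{Im}w>1\}}\,\frac{\Phi(Z,\pi_w\bullet\psi)}{|J(Z,\pi_w\bullet\psi)|},
\]
where $|J|$ is Euclidean length. Up to a common constant, the two sides are now the two sides of the lemma, with the extra weights
\[
\frac1{|J|}\int_{J_0}|dx|\int_{1/|g_s'(x)|}^\infty\frac{dy}{y^2}
\qquad\text{and}\qquad
\frac1{|J|}\int_J|dx|\int_1^\infty\frac{dy}{y^2}.
\]
Both weights equal $1$, the first because $g_s(J_0)=J$.
\end{proof}

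\subsection{Proof of Proposition~\ref{prop-zipper}}\label{subsec-concat}

\noindent\textbf{Step 1: Concatenation.}
We first work under $\LF\times\raSLE$. Split $[0,s]$ into $2^j$ equal closed intervals. Let $E^j$ be the event that $s<S$ and that each of the corresponding pieces of the curve, after the earlier pieces are mapped out, leaves an arc of the circle exposed. On $E^j$ define $Z$ by adding the increments of the pieces. Then $L=L_0+X+Y$ and $A=\sA$.

In Lemma~\ref{lem-short}, the condition $J\ne\emptyset$ says that $\ell+\inf X+\inf Y>0$, where $\ell=\cL^\gamma_\psi(\partial\D)-X_s-Y_s$ is the initial length. So after one piece, and given its increments, the field has law $\LF$ restricted to an event that involves only its boundary length. The rest of the curve is an independent radial $\SLE_\kappa$. We may therefore apply the lemma to the pieces in turn. Using~\eqref{eq-disint}, with the initial length as the variable of integration, we obtain
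\[
(\LF\times\raSLE)\big[F\big((L,A)|_{[0,s]},\wh\phi_s\big);\,E^j\big]
=\int_0^\infty\E\Big[\LF_{\Lambda_s}\big[F\big((\Lambda,\sA)|_{[0,s]},\cdot\,\big)\big];\,\wt E^j\Big]\,d\ell,
\]
where $\wt E^j$ is the event that $\ell+\inf_TX+\inf_TY>0$ for each of the $2^j$ intervals $T$.

Let $j\to\infty$. The driving function and the time change are uniformly continuous on $[0,s]$, so the mapped-out pieces become uniformly small, and $E^j$ increases to $\{s<S\}$. The paths $X$ and $Y$ have no upward jumps, so they are lower semicontinuous, and by compactness $\wt E^j$ increases to $\{\inf_{[0,s]}\Lambda>0\}$. Since $F$ may depend on $L_0$, we can disintegrate the limiting identity over $\ell$. By~\eqref{eq-disint} this gives~\eqref{eq-zipper} for each $s$ and almost every $\ell$.

\step{Step 2: All $\ell$ and $s$.}
Adding a constant to the field multiplies lengths by some $\lambda$, areas by $\lambda^2$, and times by a fixed positive power of $\lambda$. It preserves the law of the wedge. Hence, for each fixed $\ell$,~\eqref{eq-zipper} holds for almost every $s$.

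Given $s$, choose $s'\downarrow s$ along such times. Apply~\eqref{eq-zipper} at time $s'$ to $F_1((L,A)|_{[0,s]})\,F_2(L_{s'})\,F_3(\wh\phi_{s'})$. Here $F_1$ is bounded, $F_2\in C_c((0,\infty))$, and $F_3$ is a bounded continuous function of finitely many pairings with smooth test functions. The processes $L$ and $\Lambda$ are right-continuous, and $g_{s'}^{-1}\to g_s^{-1}$ locally uniformly. So bounded convergence gives~\eqref{eq-zipper} at time $s$ for these functions, and they determine the measures.

\step{Step 3: Finite duration.}
For $\kappa>8$ we have $S=\cA_\phi(\D)<\infty$. Otherwise, by~\eqref{eq-zipper}, the probability that $S>s$ is at most $\E[(\Lambda_s/\ell)^\theta;\Lambda_s>0]$. For $\kappa<4$ this equals $(1+2s/\ell)^\theta$, which tends to $0$. For $\kappa\in(4,8)$ we have $\theta\in(-1,0)$, so $x^\theta$ is integrable at $0$ and vanishes at $\infty$. The density of $\Lambda_s$ is $O(s^{-4/\kappa})$ uniformly, so the bound again tends to $0$. \qed

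\section{The $\delta$-QLE process}\label{sec-delta}

Define $L^\delta$, $A^\delta$ and $\wh\phi^\delta_s$ for $\delta$-QLE as in Section~\ref{sec-zipper}, always sending the current tip to $1$.

\begin{proposition}\label{prop-delta}
For every $\delta\in(0,\infty]$, formula~\eqref{eq-zipper} holds for $\delta$-QLE with $\ell=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-resample}, $\wh\phi^\delta_0\sim\LF_1^\#$. Suppose that~\eqref{eq-zipper} holds at time $n\delta$, just before the tip is resampled. Then, given survival and $(L^\delta,A^\delta)|_{[0,n\delta]}$, the field has law $\LF^\#_{\ell'}$ with $\ell'=L^\delta_{n\delta}$. By Lemma~\ref{lem-resample}, the resampling does not change this conditional law. Proposition~\ref{prop-zipper}, with initial length $\ell'$, then describes the next segment. The weights $\Lambda_{n\delta}^\theta$ and $(\Lambda_s/\Lambda_{n\delta})^\theta$ multiply to $\Lambda_s^\theta$, and $Z$ has stationary independent increments. So~\eqref{eq-zipper} holds up to time $(n+1)\delta$.
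\end{proof}

Let $V^\delta_s=\cA_{\phi^\delta}(f^\delta_s(\D))$ be the unexplored area. It is right-continuous, and it is positive exactly when $s<S^\delta$. For a measure $\mu$, a map $f$ on $\D$ and $r<1$, put
\[
T_r(\mu,f)=\mu\big(f(\D)\setminus f(r\D)\big).
\]
In the dilute range, $\D\setminus K^\delta_{S^\delta}$ is a simply connected domain of full area. Sample a point from $\cA_{\phi^\delta}^\#$, and let $f^\delta_*$ be the conformal map from $\D$ onto this domain that sends $0$ to the point and has positive derivative at $0$.

\begin{corollary}\label{cor-delta}
Fix $s\geq 0$ and $r<1$. The laws of the following do not depend on $\delta\in(0,\infty]$:
\[
\text{\rm(a) }\big(S^\delta,(V^\delta_u)_{u\ge0}\big),\qquad
\text{\rm(b) }T_r(\cA_{\phi^\delta},f^\delta_s),\qquad
\text{\rm(c) }T_r(\cA_{\phi^\delta},f^\delta_*)\text{, in the dilute range.}
\]
\end{corollary}

\begin{proof}
(a) On $\{s<S^\delta\}$ we have $V^\delta_u=A^\delta_s-A^\delta_u+\cA_{\wh\phi^\delta_s}(\D)$ for $u\le s$. By Proposition~\ref{prop-delta}, the law of $V^\delta|_{[0,s]}$ on this event does not depend on $\delta$. As $s$ varies, these laws determine that of $V^\delta$, which is absorbed at $0$ at time $S^\delta$.

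(b) This variable equals $\cA_{\wh\phi^\delta_s}(\D\setminus r\D)$ if $s<S^\delta$, and $0$ otherwise.

(c) Fix $\delta<\infty$. On $\{n\delta<S^\delta\le(n+1)\delta\}$, conformal invariance lets us compute the variable after mapping out at time $n\delta$. It is then a function of the field $\wh\phi^\delta_{n\delta}$, the next radial SLE curve, and an area-typical point. On $\{n\delta<S^\delta\}$, this triple has the same law as the one obtained by mapping out the process with $\delta=\infty$ at time $n\delta$. Sum over $n$.
\end{proof}

\section{Subsequential limits of $\delta$-QLE}\label{sec-limit}

The passage to the limit rests on the following lemma, a form of the fact that vague convergence and tightness imply convergence of total masses.

\begin{lemma}[No loss of mass]\label{lem-mass}
Let $\mu^k$ and $\mu$ be random finite measures on $\ol\D$, with $\mu$ atomless. Let $f^k:\D\to\D$ be random holomorphic maps, each univalent or constant. Suppose that almost surely $\mu^k\to\mu$ weakly and $f^k\to f$ locally uniformly. If for each $r<1$ the law of $T_r(\mu^k,f^k)$ does not depend on $k$, then $\mu^k(f^k(\D))\to\mu(f(\D))$ in probability.
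\end{lemma}

\begin{proof}
If $f$ is not constant, then by Hurwitz's theorem the open set $f(r\D)$ lies in $f^k(\D)$ for large $k$. Letting $r\uparrow1$ gives
\[
\liminf_k\mu^k(f^k(\D))\ge\mu(f(\D)).
\]
This is also true if $f$ is constant, because $\mu$ has no atoms.

In the other direction, $f^k(r\D)$ eventually lies in any closed neighborhood of the compact set $f(r\ol\D)$. Hence
\[
\limsup_k\mu^k(f^k(r\D))\le\mu(f(r\ol\D))\le\mu(f(\D)).
\]
The remaining mass $T_r(\mu^k,f^k)$ has the law of $T_r(\mu^1,f^1)$. So it tends to $0$ in probability as $r\uparrow1$, uniformly in $k$.
\end{proof}

The tuples in Definition~\ref{def-qle} are tight: $\phi^\delta$ and $S^\delta<\infty$ have fixed laws, and the other coordinates lie in compact spaces. So subsequential limits exist. Fix one, and write a superscript $k$ for $\delta_k$.

We add to the tuple the measure $\mu^k=\cA_{\phi^k}$, and in the dilute range the map $f^k_*$. After passing to a further subsequence, Skorokhod's theorem lets us assume that all coordinates converge almost surely. The law of $(\phi^k,\mu^k)$ does not depend on $k$, so the limit of $\mu^k$ is $\mu=\cA_\phi$.

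\begin{proof}[Proof of Theorem~\ref{thm-area}]
By Corollary~\ref{cor-delta}(b) and Lemma~\ref{lem-mass}, $V^k_q\to\mu(f_q(\D))$ in probability for each rational $q$. Corollary~\ref{cor-delta}(a) then gives
\begin{equation}\label{eq-limit}
\big(S,(\mu(f_q(\D)))_q\big)\overset d=\big(S^\infty,(V^\infty_q)_q\big).
\end{equation}
In particular $\mu(f_q(\D))>0$ exactly when $q<S$, so $f_q$ is univalent for $q<S$ and constant otherwise.

The domains $f_q(\D)$ decrease in $q$, since subordination is preserved under locally uniform limits. So for $s<S$, the set $\D\setminus K_s$ is an increasing union of simply connected domains containing $0$, and is itself such a domain. Its area is $\lim_{q\downarrow s}\mu(f_q(\D))$. Since $V^\infty$ is right-continuous and $f_0(\D)=\D$, the theorem follows from~\eqref{eq-limit}.
\end{proof}

\section{Phases of quantum natural time QLE}\label{sec-phases}

We now prove Theorem~\ref{thm-phase}. Existence, the finiteness of $S$, and the stated properties of the sets $(K_s)_{s<S}$ were shown in Section~\ref{sec-limit}. We keep the notation of that section.

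\subsection{Swallowing and space-filling phases}

Consider first radial $\SLE_\kappa$, and recall the facts in Section~\ref{subsec-sle}. In both ranges the area of the hull tends to the total area as $s\uparrow S$. For $\kappa>8$ it equals $s$, by the definition of quantum natural time. For $\kappa\in(4,8)$ the curve has zero area, so the area of the hull is the sum of the areas of the regions swallowed so far. It is thus a pure jump function, and so has zero derivative almost everywhere. It is strictly increasing because an open set is swallowed in every time interval.

By Theorem~\ref{thm-area}, QLE has the same properties. In particular $\mu(K_s)\uparrow\mu(\D)$ as $s\uparrow S$. Hence $\mu(K_S)=\mu(\D)$, and the area function is continuous at $S$. In the space-filling range this also gives $S=\mu(\D)$. Finally, $K_S$ is closed and $\mu$ charges every nonempty open subset of $\D$, so $K_S=\ol\D$. \qed

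\subsection{Dilute phase}

Let $f_*=\lim_kf^k_*$. By Corollary~\ref{cor-delta}(c) and Lemma~\ref{lem-mass},
\[
\mu(f_*(\D))=\lim_k\mu^k(f^k_*(\D))=\lim_k\mu^k(\D)=\mu(\D),
\]
with limits in probability. So $f_*$ is univalent. Each point of $f_*(\D)$ has a neighborhood that lies in $f^k_*(\D)=\D\setminus K^k_{S^k}$ for all large $k$. Such a point is not in the Hausdorff limit $K_S$. Therefore $\mu(K_S)=0$.

It remains to check that $K_s\subset K_S$ for $s<S$. Clearly $\partial\D\subset K_S$. Let $B$ be a disk with $\ol B\subset\D\setminus K_S$, and let $q\in(s,S)$ be rational. For large $k$ we have $B\subset f^k_q(\D)$. By~\eqref{eq-limit}, $f_q(\D)$ has full area, so it meets $B$. Carath\'eodory's kernel theorem then gives $B\subset f_q(\D)$. Thus $B$ misses $K_s$, and the proof of Theorem~\ref{thm-phase} is complete. \qed

\subsection{Stationarity and the boundary length process}

We end with a by-product that was not used above. For QLE and $s<S$, let $\phi_s=g\bullet\phi$, where $g:\D\setminus K_s\to\D$ is conformal with $g(0)=0$ and $g'(0)>0$. Let $\Lambda=1+X+Y$ under $\P$.

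\begin{corollary}\label{cor-stationary}
The boundary length $L_s$ of $\phi_s$ has a c\`adl\`ag version on $[0,S)$. On $\{s<S\}$, the law of $L|_{[0,s]}$ is that of $\Lambda|_{[0,s]}$ weighted by $\Lambda_s^\theta\,\mathbf 1\{\inf_{[0,s]}\Lambda>0\}$. Given $s<S$ and $L|_{[0,s]}$, the field $\phi_s$ has law $P_{L_s}$.
\end{corollary}

\begin{proof}
The law of $\delta$-QLE is rotation invariant. Hence $(f^\delta_s)^{-1}\bullet\phi^\delta$ is a rotation of $\wh\phi^\delta_s$ by a uniform angle that is independent of $(L^\delta,\wh\phi^\delta_s)$. By Proposition~\ref{prop-delta} and Lemma~\ref{lem-resample}, the statement holds for $\delta$-QLE.

Add the lengths $(L^k_q)_q$, set to $0$ for $q\ge S^k$, to the convergent tuple. Their joint law with $S^k$ is fixed, so their limits extend to a c\`adl\`ag process $L$ on $[0,S)$. The events $\{q<S^k\}$ have the same probability as $\{q<S\}$, and on the latter event they eventually occur. On that event $(f^k_q)^{-1}\bullet\phi^k\to f_q^{-1}\bullet\phi$ as distributions, since the pulled-back test functions converge in $C_c^\infty(\D)$. So $(L|_{[0,q]},f_q^{-1}\bullet\phi)$ has the stated law for each rational $q$.

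Let $q\downarrow s$. Then $f_q\to g^{-1}$ locally uniformly, and we conclude as in Step~2 of Section~\ref{subsec-concat}. In particular, $L_s$ is almost surely the boundary length of $\phi_s$.
\end{proof}

In the swallowing range, $L$ is therefore the Doob transform by $x^{\kappa/4-2}$ of a $\frac\kappa4$-stable process with only downward jumps, killed on leaving $(0,\infty)$. This is the stable process conditioned to be absorbed continuously at zero \cite{Cha}. For $\kappa=6$, compare \cite[Theorem 1.2]{MS-sphere}.

\end{document}
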